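\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}

\title{On the orbit sizes of Mahler's measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mahler measure $M$ maps the algebraic numbers to themselves and so can be iterated. Fili, Pottmeyer and Zhang showed that the algebraic integers of any fixed degree $d\geq 3$ and any fixed norm other than $0$ and $\pm1$ realize every finite orbit size. We give a short, self-contained proof, in which one family of quadrinomials supplies all orbit sizes from $4$ on, in every degree and for every such norm. We also shorten the proofs of their theorems on units of degree $4$ and on units with alternating or symmetric Galois group.
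\end{abstract}

\maketitle

\section{Introduction}

Let $\al$ be an algebraic integer with conjugates $\al_1,\ldots,\al_d$ and norm $N(\al)=\al_1\cdots\al_d$. Its \emph{Mahler measure} is
\[
M(\al)=\prod_{i=1}^d\max\{1,\abs{\al_i}\}=\pm\prod_{\abs{\al_i}>1}\al_i .
\]
The value does not change when $\al$ is replaced by a conjugate or by $-\al$, nor when a unit is replaced by its inverse. Much of the interest in $M$ goes back to Lehmer \cite{Lehmer}, who asked how close to $1$ its values can come without being equal to $1$.

Since $M(\al)$ is an algebraic integer too, we may form the iterates $M^0(\al)=\al$ and $M^{j+1}(\al)=M(M^j(\al))$, and the \emph{orbit}
\[
\cO_M(\al)=\{M^j(\al): j\geq 0\}.
\]
The study of these orbits was begun by Dubickas \cite{DubickasClose}, who later found cubic algebraic integers of norm $2$ with orbits of any prescribed finite size \cite{DubickasNrsMM}. Fili, Pottmeyer and Zhang \cite{FPZ} extended this to other degrees and norms; see also \cite{Zhang} and the sequel \cite{FPZ2}. Our main purpose is to give a simpler proof of their result.

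\begin{thm}[{\cite[Theorem 1]{FPZ}}]\label{thm:main}
Let $d\geq3$, $k\geq 1$ and $l$ be integers with $\abs{l}\geq2$. Then some algebraic integer $\al$ of degree $d$ and norm $l$ satisfies $\#\cO_M(\al)=k$.
\end{thm}

The proof in \cite{FPZ} uses the polynomials $x(x^{d-2}-2)(x-n)+l$. Their roots are located by applying Rouch\'e's theorem on five circles, and irreducibility is proved separately for odd and even $l$, in the even case with a variant of Eisenstein's criterion. Orbit sizes $3$ and $4$ need four further families, and the cases $(d,l)=(3,\pm2)$ are quoted from \cite{DubickasNrsMM}.

We keep two ideas from \cite{FPZ}. One is to use a polynomial with one large root, one small root, and $d-2$ roots in between; Proposition \ref{prop:orbit} below is a form of \cite[Proposition 1]{FPZ}. The other is to exclude factors by looking at their constant terms, as in \cite[Lemma 2]{FPZ} and in Perron's criterion \cite{Perron}. What is new is the choice of polynomial,
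\[
x^d-nx^{d-1}-(n+\abs{c-1})x+c,\qquad c=\pm l .
\]
A comparison on the unit circle and the signs of three values show that the product of its middle roots has absolute value strictly between $1$ and $2$. No integer lies in that range, so irreducibility follows for all $l$ at once, and the middle roots never have to be located individually. This one family gives every $k\geq4$, and two trinomials give $k\leq3$. The proof is in \S\ref{sec:non-units} and uses nothing beyond Gauss's lemma and Rouch\'e's theorem.

The two long arguments about units in \cite{FPZ} can also be shortened. We prove the following statements in \S\ref{sec:degree4} and \S\ref{sec:alt}, which are independent of \S\ref{sec:non-units}.

\begin{thm}[{\cite[Theorem 2]{FPZ}}]\label{thm:degree4}
If $\al$ is a unit of degree $4$ with $\#\cO_M(\al)>2$, then $M^3(\al)=M(\al)^2$ and the orbit of $\al$ is infinite.
\end{thm}

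\begin{thm}[{\cite[Theorem 3]{FPZ}}]\label{thm:alt}
Let $\al$ be a unit of degree $d$ whose minimal polynomial has Galois group containing $A_d$. Then $\#\cO_M(\al)$ is $1$, $2$ or $\infty$. It is $\infty$ if $d\geq5$ and no conjugate of $\pm\al^{\pm1}$ is a Pisot number.
\end{thm}

\section{Orbits of non-units and proof of Theorem \ref{thm:main}}\label{sec:non-units}

Fix $d\geq3$ and $l$, and put $L=\abs{l}\geq2$. All our polynomials are irreducible for the same reason.

\begin{lemma}\label{lem:irred}
Let $f\in\ZZ[x]$ be monic with $f(0)\neq0$, and set one of its roots aside. If no product of one or more of the remaining roots has as its absolute value an integer dividing $f(0)$, then $f$ is irreducible.
\end{lemma}
\begin{proof}
Otherwise $f$ is a product of two nonconstant monic polynomials in $\ZZ[x]$. One of them, say $g$, has all its roots among the remaining ones, and $g(0)$ divides $f(0)$.
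\end{proof}

The two smallest orbit sizes come from a Pisot number.

\begin{example}\label{ex:pisot}
Let $f(x)=x^d-(L+2)x^{d-1}+(-1)^dl$. The middle term dominates on the unit circle, so $d-1$ roots lie in the open unit disc. As $f(1)<0$, the last root is a real number $\tau>1$. Lemma \ref{lem:irred}, with $\tau$ set aside, shows that $f$ is irreducible. Every root has norm $l$ and Mahler measure $\tau$. Thus $\tau$ has orbit size $1$, and each of the other roots has orbit size $2$.
\end{example}

For longer orbits, define
\[
e_0=e_1=1,\qquad e_{j+2}=e_j+(d-2)(d-1)^j .
\]
Then $e_2=d-1$ and $e_{j+3}-e_{j+2}>e_{j+1}-e_j$, so $e_0=e_1<e_2<e_3<\cdots$.

\begin{prop}\label{prop:orbit}
Let $\al$ be an algebraic integer of degree $d$ and norm $\pm L$ whose conjugates satisfy
\begin{equation}\label{eq:shape}
\abs{\al_1}>1,\qquad 1<\abs{\al_2},\ldots,\abs{\al_{d-1}}<L,\qquad \abs{\al_d}<1 .
\end{equation}
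Then $\#\cO_M(\al)=m+2$ in each of the following cases:
\begin{enumerate}[(a)]
\item $m=1$ and $\abs{\al_1}<L$;
\item $m\geq2$ and $L^{e_{m-1}}<\abs{\al_1}\leq M(\al)<L^{e_m}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\beta_0=\al$ and $\beta_{j+1}=\abs{N(\beta_j)}/\beta_j$. These are algebraic integers of degree $d$ with $\abs{N(\beta_j)}=L^{(d-1)^j}$ and $\beta_{j+2}=\abs{N(\beta_j)}^{d-2}\beta_j$. Hence $\beta_j=L^{e_j-1}\al$ for even $j$, and $\beta_j=L^{e_j}/\al$ for odd $j$. By \eqref{eq:shape}, every conjugate of $\beta_j$ lies outside the unit circle, with the possible exception of one conjugate $\gamma_j$. Since $M(\al)=L/\abs{\al_d}$, we have
\[
\abs{\gamma_j}=\begin{cases}L^{e_j}/M(\al)&\text{for even }j,\\ L^{e_j}/\abs{\al_1}&\text{for odd }j.\end{cases}
\]
In both (a) and (b), therefore, $\abs{\gamma_j}<1$ for $j<m$, and $\abs{\gamma_m}>1$.

For $j<m$ the number $\gamma_j$ is real, being the only conjugate in the unit disc. So $M(\beta_j)=\abs{N(\beta_j)}/\abs{\gamma_j}$ is a conjugate of $\pm\beta_{j+1}$. By induction, $M^j(\al)$ is a conjugate of $\pm\beta_j$ for all $j\leq m$, and in particular is irrational. The next iterate $M^{m+1}(\al)=\abs{N(\beta_m)}$ is a positive integer and is fixed by $M$. The orbit thus reaches a fixed point after exactly $m+1$ steps.
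\end{proof}

We now construct numbers of both kinds. Put $c=l$ if $d$ is even and $c=L$ if $d$ is odd. If $\al$ is a root of a monic irreducible polynomial of degree $d$ with constant term $c$, then $\al$ or $-\al$ has norm $l$. The hypotheses of Proposition \ref{prop:orbit} do not distinguish between these two numbers, so we need not consider the sign of the norm again.

\begin{lemma}\label{lem:three}
The polynomial $f(x)=x^d+(L^{d-1}-2)x+c$ is irreducible, and its roots satisfy \eqref{eq:shape} with $\abs{\al_1}<L$.
\end{lemma}
\begin{proof}
We claim that exactly $d-1$ roots lie in the annulus $\frac34L<\abs{z}<L$. The leading term dominates on $\abs{z}=L$, so all roots have $\abs{z}<L$. If $L^{d-1}\geq8$, then on $\abs{z}=\frac34L$ we have
\[
\frac{\abs{z^d+c}}{\abs{z}}\leq\frac9{16}L^{d-1}+\frac43<L^{d-1}-2 .
\]
The linear term dominates there, and the claim follows. If $L^{d-1}<8$, then $f(x)=x^3+2x+2$. Its only real root lies in $(-\frac89,-\frac12)$, so the other two have absolute value in $(\frac32,2)$, as claimed.

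A single root in the annulus has absolute value strictly between $L/2$ and $L$. A product of two or more has absolute value greater than $\frac9{16}L^2>L$. Hence the last root lies in the open unit disc, and Lemma \ref{lem:irred} applies with that root set aside.
\end{proof}

\begin{lemma}\label{lem:main}
Let $n\geq\abs{c-1}+L/2$ be an integer, and put $b=n+\abs{c-1}$. Then
\[
f(x)=x^{d-1}(x-n)-(bx-c)
\]
is irreducible, and its roots satisfy \eqref{eq:shape} with $n<\al_1<M(\al_1)<2n$.
\end{lemma}
\begin{proof}
Note that $b>n\geq L$. Let $\eps$ be the sign of $c$. Our choice of $c$ gives $\eps^d=1$, and $\eps b=\eps n+c-1$, so
\[
f(\eps)=-2\eps(n-\eps).
\]
For $z=u+iv$ on the unit circle we have $b-cu\geq n-u>0$, and hence
\[
\abs{bz-c}^2=(b-cu)^2+c^2v^2\geq(n-u)^2+v^2=\abs{z^{d-1}(z-n)}^2,
\]
with equality only at $z=\eps$. As $f(\eps)\neq0$, none of the polynomials $sx^{d-1}(x-n)-(bx-c)$ with $0\leq s\leq1$ vanishes on the circle. They therefore all have the same number of roots inside it. Comparing $s=1$ with $s=0$, we see that $f$ has exactly one root $\al_d$ in the closed unit disc.

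Next let $\rho=c/(2n)$, so that $\abs{\rho}\leq\frac12$. We have $\rho^{d-2}(n-\rho)<n\abs{\rho}=L/2$. This is clear if $\rho>0$, and if $\rho<0$ it holds because then $d\geq4$. Thus
\[
f(\rho)/\rho=2n-b-\rho^{d-2}(n-\rho)>2n-b-L/2\geq0 .
\]
So $f(\rho)$ and $f(\eps)$ have opposite signs, and $\al_d$ lies strictly between $\rho$ and $\eps$. Finally, $f(n)=c-bn<0$, so $f$ has a real root $\al_1>n$. Altogether,
\[
n<\al_1<\abs{\al_1\cdots\al_{d-1}}=L/\abs{\al_d}<L/\abs{\rho}=2n .
\]

It follows that every nonempty product of roots from $\al_2,\ldots,\al_{d-1}$ has absolute value strictly between $1$ and $2$. This gives \eqref{eq:shape}. A product of roots which includes $\al_1$ and omits $\al_d$ has absolute value greater than $n\geq L$. So Lemma \ref{lem:irred} applies with $\al_d$ set aside, and $M(\al_1)=\abs{\al_1\cdots\al_{d-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
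Example \ref{ex:pisot} gives $k=1,2$, and Lemma \ref{lem:three} with Proposition \ref{prop:orbit}(a) gives $k=3$. For $k\geq4$ put $m=k-2$ and
\[
n=\lfloor L^{e_m}/2\rfloor .
\]
This $n$ is admissible in Lemma \ref{lem:main}, because $e_m\geq d-1$. Indeed, if $c>0$, then $n\geq\lfloor L^2/2\rfloor\geq2L-2\geq(L-1)+L/2$. If $c<0$, then $d\geq4$ and $n\geq L^2\geq 2L\geq(L+1)+L/2$. The lemma now yields
\[
L^{e_{m-1}}\leq L^{e_m-1}\leq n<\al_1<M(\al_1)<2n\leq L^{e_m},
\]
and by Proposition \ref{prop:orbit}(b) the orbit size is $m+2=k$.
\end{proof}

\begin{rmk}
For $d=3$ and $L=2$, the case treated by Dubickas, the polynomials for $k=4,5,6$ are $x^3-nx^2-(n+1)x+2$ with $n=2,4,32$.
\end{rmk}

\section{Quartic units and proof of Theorem \ref{thm:degree4}}\label{sec:degree4}

Call an algebraic integer $\gamma$ \emph{dominant} if its other conjugates all have smaller absolute value. The $n$th powers of the conjugates of such a number are distinct, since any conjugate can be moved to $\gamma$ by an automorphism. Hence $M(\gamma^n)=M(\gamma)^n$. Every Mahler measure $M(\al)$ is dominant, as was shown by Adler and Marcus \cite{AdlerMarcus}. Indeed, an automorphism which preserves the set of conjugates of $\al$ outside the unit circle fixes $M(\al)$, and any other automorphism decreases its absolute value. These facts are used in the same way in \cite[Lemma 2.1]{FPZ2}.

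\begin{proof}[Proof of Theorem \ref{thm:degree4}]
Put $\beta=M(\al)$. By assumption $\beta$ is not fixed by $M$. If $\al$ or $\al^{-1}$ had at most one conjugate outside the unit circle, then $\beta$ would be $1$ or, up to sign, that conjugate, and would be fixed. So we may write
\[
\abs{\al_1}\geq\abs{\al_2}>1>\abs{\al_3}\geq\abs{\al_4},\qquad\beta=\pm\al_1\al_2 .
\]
The images of $\{1,2\}$ under the Galois group are the edges of a regular graph on $\{1,2,3,4\}$. By the observation above, the edges $\{i,j\}$ correspond bijectively to the conjugates $\pm\al_i\al_j$ of $\beta$. Disjoint edges give conjugates with product $\pm1$. As $\beta$ is not fixed, some edge other than $\{1,2\}$ has $\abs{\al_i\al_j}>1$. The graph is therefore a $4$-cycle or is complete.

Suppose it is a $4$-cycle, and write $\{1,2\}=\{i,i'\}$ and $\{3,4\}=\{j,j'\}$, where $\{i,j\}$ is the edge just found. Then $M(\beta)=\pm\al_1\al_2\al_i\al_j=\pm\al_i/\al_{j'}$. The Galois group is transitive and permutes the diagonals $\{i,j'\}$ and $\{i',j\}$. So the conjugates of $\al_i/\al_{j'}$ are $(\al_i/\al_{j'})^{\pm1}$ and $(\al_{i'}/\al_j)^{\pm1}$. They are distinct, since $\abs{\al_i\al_j}>1>\abs{\al_{i'}\al_{j'}}$. Hence $M^2(\beta)=\abs{\al_1\al_2/(\al_3\al_4)}=\beta^2$.

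Suppose the graph is complete. Replacing $\al$ by $\al^{-1}$ if necessary, we may assume $\abs{\al_1\al_4}\geq1$. Also $\abs{\al_1\al_3}\geq\abs{\al_i\al_j}>1$. Multiplying these inequalities gives $\abs{\al_1}>\abs{\al_2}$, so $\al_1$ is real and dominant. Now $M(\beta)=\abs{\al_1\al_2\cdot\al_1\al_3\cdot\al_1\al_4}=\al_1^2$, and again $M^2(\beta)=\beta^2$.

In both cases $M^3(\al)=M(\al)^2$. Since $\beta$ and $M(\beta)$ are dominant, $M^2(\beta^n)=\beta^{2n}$ for all $n\geq1$, and the orbit is infinite.
\end{proof}

\section{Large Galois groups and proof of Theorem \ref{thm:alt}}\label{sec:alt}

In \cite[Proposition 2]{FPZ}, a product over all $3$-cycles is used to treat monomials in $\al_1,\ldots,\al_d$ with pairwise distinct exponents. If one also counts the $3$-cycles that fix the monomial, the same idea handles repeated exponents, and no analysis of their order is needed.

\begin{proof}[Proof of Theorem \ref{thm:alt}]
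If $d\leq3$, or if $\pm\al^{\pm1}$ has a Pisot conjugate, then $\al$ or $\al^{-1}$ has at most one conjugate outside the unit circle, and $\#\cO_M(\al)\leq2$ as in \S\ref{sec:degree4}. Theorem \ref{thm:degree4} covers $d=4$. So let $d\geq5$ and assume there is no such Pisot conjugate.

Put $x_i=\log\abs{\al_i}$, so that $\sum x_i=0$. No $x_i$ vanishes. Otherwise $\al_i\al_j=1$ for some $j\neq i$, which is impossible because some $3$-cycle fixes $i$ and moves $j$. By our assumption, at least two of the $x_i$ are positive and at least two are negative.

We first show that
\begin{equation}\label{eq:indep}
\al_1^{a_1}\cdots\al_d^{a_d}=\pm1,\quad a_i\in\ZZ,\qquad\text{implies}\qquad a_1=\cdots=a_d
\end{equation}
(for the symmetric group this is due to Smyth \cite{Smyth}). Apply to the relation each element of the stabilizer of $i$ in $A_d$, and average the logarithms of the absolute values. We get $(a_i-\bar a_i)x_i=0$, where $\bar a_i$ is the mean of the $a_j$ with $j\neq i$. So each exponent is the mean of the others, and \eqref{eq:indep} follows.

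Let $\beta=M^n(\al)$ with $n\geq1$. By induction, $\beta>1$ and $\beta=\pm\al_1^{a_1}\cdots\al_d^{a_d}$ with integers $a_i$, which cannot all be equal. It suffices to find a second conjugate of $\beta$ outside the unit circle, for then $M(\beta)>\beta$.

If $d-1$ of the exponents agree, then $\beta=\pm\al_i^s$ for some $i$ and some $s\neq0$. The numbers $\al_j^s$ are distinct by \eqref{eq:indep}, and at least two of them lie outside the unit circle.

Otherwise no value occurs more than $d-2$ times among the $a_i$. Choose a $3$-cycle $\sigma$ uniformly at random. It fixes a given index with probability $\frac{d-3}{d}$, and sends it to any other given index with probability $\frac{3}{d(d-1)}$. Since $\sum x_i=0$, the mean value of $\log\abs{\sigma\beta}$ is
\[
\Bigl(\frac{d-3}{d}-\frac{3}{d(d-1)}\Bigr)\log\beta=\frac{d-4}{d-1}\log\beta .
\]
If $\sigma\beta=\beta$, then by \eqref{eq:indep} the differences $a_{\sigma(i)}-a_i$ are all equal, and hence zero. So the three indices moved by $\sigma$ carry the same exponent. This has probability at most
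\[
\frac{(d-3)(d-4)}{(d-1)(d-2)}<\frac{d-4}{d-1}.
\]
The $3$-cycles fixing $\beta$ thus contribute less than the mean value, and some $\sigma$ with $\sigma\beta\neq\beta$ has $\abs{\sigma\beta}>1$.
\end{proof}

\end{document}
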